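# Population annealing: Sharp error bounds at finite population size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The systematic error of population annealing with $R$ replicas is known to decay as $1/R$ for large $R$. We determine its worst-case size at finite $R$, assuming neither rapid mixing nor bounded weights. If there are $N_T$ temperatures and the mean square family size is at most $\rho$ at each of them, the error is at most $\sqrt{N_T}\,\rho/R$. This bound is optimal up to logarithms, among all population algorithms of the same size and all estimators of bounded variance. A conjecture on weighted averages of independent runs is shown to fail in general, and the range in which it holds is identified. Finally, if the population may burst on rare occasions, $R$ can be replaced in the bound by the peak population, up to an exponentially small term, while the mean work changes by at most a constant factor.

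## I. Introduction

A simulation of a system with a rough free-energy landscape is only as reliable as the argument that it has reached equilibrium. Population annealing (PA) [1,2] cools $R$ replicas through $N_T$ temperatures, resampling them at each step, and becomes exact as $R\to\infty$. The practical question is how large $R$ must be.

Wang, Machta and Katzgraber [3] argued from a Gaussian approximation that systematic errors are asymptotically proportional to $\rho_f/R$, where $\rho_f$ is the limit of $R$ times the variance of the dimensionless free-energy estimator. They related statistical errors to the mean square family size $\rho_t$, and accepted a run when $R$ was a large multiple of a family size. They also conjectured that a weighted average of $M$ runs of size $R\gtrsim\rho_f$ is as good as one run of size $MR$. These ideas were developed in Refs. [4–7].

Rigorous results at finite $R$ come from the theory of sequential Monte Carlo. Errors of order $1/R$ are known when the accumulated reweighting factors are uniformly bounded [8–10]. Other bounds assume $L^p$ stability [11] or rapid mixing at every temperature [12]. For a single reweighting step a second moment suffices [13]. For many steps, the closest result is that of Golowich *et al.* [14]. Under a second-moment condition and a pointwise condition on single steps, they bound the systematic error by a multiple of $N_T/\sqrt R$. Bias can also be removed by coupling runs [15] or suppressed by rejecting them [14]. Those guarantees need bounded weights, or moment bounds on the partition-function estimator itself.

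The first purpose of this paper is to replace the asymptotic law of Ref. [3] by a sharp bound that holds for every landscape and every $R$. Let $\rho$ be the largest mean square family size along the schedule, defined in Sec. II. We prove that the systematic error of any observable $0\le A\le1$ satisfies

$$|\Delta A|\le \frac{\sqrt{N_T}\,\rho}{R}. \tag{1}$$

We also prove that no algorithm holding $R$ replicas at each temperature can improve on Eq. (1) by more than a factor of order $\log^2(N_TR)$. When the individual second moments are of order one, $\rho$ is of order $N_T$. Accuracy $\epsilon$ is then guaranteed by $N_T^{3/2}/\epsilon$ replicas, compared with $N_T^2/\epsilon^2$ from Ref. [14]. We need no pointwise condition, but we use second moments for the intermediate target temperatures as well as the final one.

The second purpose is to go past this limit. We give a variant of PA with mean population of order $R$ and peak population $R_{\max}$, whose systematic error is of order $\sqrt{N_T}\rho/R_{\max}+N_Te^{-cR/\rho}$.

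Section II defines the algorithm and the characteristic population sizes. Section III proves Eq. (1) and a bound for weighted averages. Section IV constructs landscapes that saturate these bounds. Section V analyzes the variant with bursts, and Sec. VI is a discussion.

## II. Population annealing

### A. The algorithm

The configuration space is finite. The inverse temperatures are $0=\beta_0<\dots<\beta_n$, with $N_T=n+1$. At level $k$ the Gibbs distribution is $\pi_k$ and the partition function is $Z_k$. The sweeps at that level have a transition matrix $K_k$, of which we assume only that $\pi_kK_k=\pi_k$. We call these data a *landscape*. We put $w_k=\pi_k/\pi_{k-1}$ and $\langle A\rangle=\pi_n(A)$.

The run starts from $R$ independent samples of $\pi_0$. Each replica at level $k$ carries mass $u_k/R$, with $u_0=1$. Given the replicas $y_i$ at level $k-1$, set

$$u_k=\frac{u_{k-1}}R\sum_i w_k(y_i),\qquad \tau_i=\frac{u_{k-1}}{u_k}\,w_k(y_i). \tag{2}$$

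The partition functions cancel from $\tau_i$, and $\sum_i\tau_i=R$. Replica $i$ is replaced by $r_i$ copies, which are then updated independently by $K_k$. We require

$$\mathbb E_{k-1}r_i=\tau_i,\qquad \mathbb E_{k-1}[r_ir_j]\le\tau_i\tau_j+\delta_{ij}\tau_i, \tag{3}$$

where $\mathbb E_{k-1}$ is the expectation given the history through level $k-1$. Multinomial and Poisson resampling satisfy Eq. (3). So does the nearest-integer resampling of Ref. [3], in which the $r_i$ are independent and have variance at most $\tau_i$.

A replica at level $k$ has a line of descent $x=(x_0,\dots,x_k)$. For a function $F$ of such paths, let $\Gamma_k(F)$ be $u_k/R$ times the sum of $F$ over the population. A function of configurations is evaluated at the endpoint of the path. Define

$$(Q_kF)(x_0,\dots,x_{k-1})=w_k(x_{k-1})\sum_yK_k(x_{k-1},y)F(x_0,\dots,x_{k-1},y),$$

and $Q_{k,l}=Q_{k+1}\cdots Q_l$, with $Q_{k,k}$ the identity. Then $\mathbb E_{k-1}\Gamma_k(F)=\Gamma_{k-1}(Q_kF)$. Hence $\mathbb E\,\Gamma_k(F)=P_k(F)$, where

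$$P_k(x)=\pi_0(x_0)\prod_{j=1}^kw_j(x_{j-1})K_j(x_{j-1},x_j)$$

is a probability distribution whose endpoint has law $\pi_k$.

The estimators are $\tilde A=\Gamma_n(A)/\Gamma_n(1)$ and $\tilde Z=Z_n\Gamma_n(1)$. The systematic error is $\Delta A=\mathbb E\tilde A-\langle A\rangle$. If the population dies out, we put $\Gamma_n=0$ and let $\tilde A$ be any number in $[0,1]$.

For $M$ independent runs, let $\overline\Gamma$ be the mean of their $\Gamma_n$. The weighted averages are $\overline A=\overline\Gamma(A)/\overline\Gamma(1)$ and $\overline Z=Z_n\overline\Gamma(1)$. These are the weights of Refs. [2,3], including the correction for fluctuating population size [5,6].

### B. Characteristic population sizes

Let $h_{k,l}=Q_{k,l}1$. This is the expected number of descendants at level $l$ of a replica at level $k$, when the exact normalizations $u_j=1$ are used. It depends only on $x_k$, and the law of $x_k$ under $P_l$ is $\pi_kh_{k,l}$. Define

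$$\rho_l=\sum_{k=0}^l\pi_k(h_{k,l}^2),\qquad \rho=\max_{l\le n}\rho_l. \tag{4}$$

Since $\pi_k(h_{k,l})=1$, we always have $\rho\ge N_T$.

With Poisson resampling and exact normalizations, $\rho_l$ is the mean square size at level $l$ of the *family* descended from one initial replica. It thus corresponds to $\rho_t$ of Ref. [3]. With multinomial resampling, the central limit theorem [8] gives $\rho_f=\rho_l-(l+1)$ at $\beta_l$. Nearest-integer resampling is less noisy, and for it $\rho_l$ is an upper estimate of the mean square family size.

The errors turn out to be controlled by a third size,

$$\Lambda=\sum_{k=0}^n\pi_k(h_{k,n}h_k^*),\qquad h_k^*(y)=\max_{k\le l\le n}h_{k,l}(y). \tag{5}$$

The Cauchy–Schwarz inequality and $(h_k^*)^2\le\sum_lh_{k,l}^2$ give

$$\rho_n\le\Lambda\le\Big(\rho_n\sum_{l=0}^n\rho_l\Big)^{1/2}\le\sqrt{N_T}\,\rho. \tag{6}$$

## III. Systematic and statistical errors

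### A. The population seen from one line of descent

We bound the size of the population as seen from a given line of descent. Conditioning of this kind is the method of Refs. [9,10], where the result is maximized over all paths. Here we keep its dependence on the path, to all orders in $1/R$.

Fix a path $x$ with $P_n(x)>0$, and write $x_{\le k}=(x_0,\dots,x_k)$. Let $\Gamma_k(x)$ be the mass of the replicas whose line of descent is $x_{\le k}$. For $F\ge0$, define

$$\mu_k(F)=\frac{\mathbb E[\Gamma_k(x)\Gamma_k(F)]}{P_k(x_{\le k})},\qquad b_0=1,\qquad b_k=\mu_{k-1}(w_k).$$

The product $\Gamma_k(x)\Gamma_k(F)$ is a sum over ordered pairs of replicas. Pairs of a replica with itself contribute $(u_k/R)F(x_{\le k})\Gamma_k(x)$, and $u_k=\Gamma_{k-1}(w_k)$. By Eq. (3), the expected number of pairs of distinct replicas with parents $i$ and $j$ is at most $\tau_i\tau_j$, even when $i=j$. Therefore

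$$\mathbb E_{k-1}[\Gamma_k(x)\Gamma_k(F)]\le\Gamma_{k-1}(x)\,w_k(x_{k-1})K_k(x_{k-1},x_k)\Big[\Gamma_{k-1}(Q_kF)+\frac{\Gamma_{k-1}(w_k)}RF(x_{\le k})\Big].$$

Taking expectations gives $\mu_k(F)\le\mu_{k-1}(Q_kF)+b_kF(x_{\le k})/R$. Initially $\mu_0(F)\le\pi_0(F)+F(x_0)/R$, so iteration yields

$$\mu_k(F)\le P_k(F)+\frac1R\sum_{j=0}^kb_j\,(Q_{j,k}F)(x_{\le j}). \tag{7}$$

Now define

$$S(x)=\frac1R\sum_{j=0}^nh_j^*(x_j),\qquad\text{so that}\qquad P_n(S)=\frac\Lambda R. \tag{8}$$

Equation (7) with $k=l-1$ and $F=w_l$ gives

$$b_l\le1+\frac1R\sum_{j<l}b_jh_{j,l}(x_j)\le 1+S(x)\max_{j<l}b_j.$$

If $S(x)<1$, induction on $l$, followed by Eq. (7) with $F=1$, shows that

$$b_l\le\frac1{1-S(x)}\quad(0\le l\le n),\qquad \mu_n(1)\le\frac1{1-S(x)}. \tag{9}$$

### B. Systematic errors

Let $\tilde P(x)=\mathbb E[\Gamma_n(x)/\Gamma_n(1)]$, with $0/0=0$. By the Cauchy–Schwarz inequality,

$$P_n(x)^2=[\mathbb E\,\Gamma_n(x)]^2\le\tilde P(x)\,\mathbb E[\Gamma_n(x)\Gamma_n(1)]=\tilde P(x)P_n(x)\mu_n(1).$$

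With Eq. (9), this gives $\tilde P(x)\ge P_n(x)[1-S(x)]$. The inequality is trivial when $S(x)\ge1$, so it holds for all paths.

Multiply by $A(x_n)$ and sum over $x$. By Eq. (8), $\mathbb E\tilde A\ge\langle A\rangle-\Lambda/R$. The same argument applies to $1-A$. Thus, **for every landscape, every $R$ and every observable $0\le A\le1$,**

$$\boxed{\;|\Delta A|\le\frac\Lambda R\le\frac{\sqrt{N_T}\,\rho}R.\;} \tag{10}$$

If all $h_{k,l}\le h_{\max}$, then $\Lambda\le N_Th_{\max}$. Equation (10) therefore also contains the bound of order $N_Th_{\max}/R$ known for bounded weights [10].

### C. Statistical errors and weighted averages

The variance of $\tilde Z$ can be exponentially large in $N_T$ even when second moments are bounded [14]. We avoid it by discarding a small set of paths.

Let $0\le f\le1$, and put $F(x)=f(x_n)$ if $S(x)\le1/2$ and $F(x)=0$ otherwise. On the paths that are kept, $b_j\le2$. Also $Q_{j,n}F\le h_{j,n}$. Multiplying Eq. (7) by $F(x)P_n(x)$ and summing over $x$ gives

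$$\mathbb E[\Gamma_n(F)^2]\le P_n(F)^2+\frac{2\rho_n}R.$$

Hence $\overline\Gamma(F)$ has variance at most $2\rho_n/(MR)$.

The remainder $\overline\Gamma(f-F)$ is nonnegative, with mean at most $P_n(S>1/2)\le2\Lambda/R$. Its mean absolute deviation is therefore at most $4\Lambda/R$. Adding the two parts,

$$\mathbb E\,|\overline\Gamma(f)-\langle f\rangle|\le\sqrt{\frac{2\rho_n}{MR}}+\frac{4\Lambda}R. \tag{11}$$

For $f=1$ this bounds the relative error of $\overline Z$, and so controls the free energy in probability. For an observable, we use $\overline A-\langle A\rangle=[\overline\Gamma(A)-\langle A\rangle]+\overline A\,[1-\overline\Gamma(1)]$ to obtain

$$\boxed{\;\mathbb E\,|\overline A-\langle A\rangle|\le\sqrt{\frac{8\rho_n}{MR}}+\frac{8\Lambda}R.\;} \tag{12}$$

If $M\le R/(N_T\rho)$, the right-hand side is at most $11\sqrt{\rho/(MR)}$. This is the order of the statistical error bound of Ref. [3] for one run of size $MR$. In this sense the conjecture on weighted averages holds throughout that range. We next show that neither the range nor Eq. (10) can be substantially improved.

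## IV. Limits of population algorithms

An algorithm has *width* $R$ if it starts from at most $R$ samples of $\pi_0$ and proceeds as follows. At level $k$ it selects a list of previously visited configurations, with repetitions allowed, and applies $K_k$ independently to each entry. The selection rule is arbitrary and may use complete knowledge of the landscape. The expected length of the list, given the past, must be at most $R$. All versions of PA in Sec. II have width $R$.

Let $v$ and $d$ be positive integers and $p=\lceil\log_216R\rceil$. Suppose that $N_T>v(dp+1)$ and $\rho_*\ge10N_T$. We construct a landscape with $N_T$ temperatures and $\rho\le\rho_*$, and a set $H$ of configurations, such that

$$\pi_n(H)\ge\min\Big\{\frac18,\frac{\sqrt v\,\rho_*}{300\,dR}\Big\},\qquad \Pr(H\text{ is ever visited})\le v\,4^{-d} \tag{13}$$

for every algorithm of width $R$.

The landscape has $v$ valleys, each of which is briefly important at its own temperatures. Reaching the bottom of a valley requires $d$ successive rare moves, and a population of size $R$ is too small to make them all.

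### A. The model

Take nested sets $\Omega_0\supset\dots\supset\Omega_n$ with $|\Omega_k|=2^{-k}|\Omega_0|$. Assign energy $\lambda^{1-2k}$ to $\Omega_{k-1}\setminus\Omega_k$ and energy zero to $\Omega_n$. Let $\beta_k=\lambda^{2k}$ for $k\ge1$.

As $\lambda\to\infty$, $\pi_k$ tends to the uniform distribution on $\Omega_k$, and $w_k$ tends to twice the indicator of $\Omega_k$. The matrices $K_k$ below also converge. Since $\rho$ is continuous in these data, we compute in the limit and then take $\lambda$ large and finite.

Put

$$q=2^{-p},\qquad t_j=(j-1)(dp+1),\qquad \alpha=\min\Big\{\frac{\rho_*q}{8d},\frac1{6\sqrt v}\Big\},\qquad \omega=\frac\alpha{\sqrt v}.$$

To make all set sizes integers, round $\alpha$ and then $\omega$ down slightly to rational numbers, and choose $|\Omega_0|$ suitably. The estimates leave room for this.

The valleys $j=1,\dots,v$ are disjoint. Valley $j$ consists of nested cells $C_{j,1}\supset\dots\supset C_{j,d+1}$ with the following properties.

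1. For $i\le d$, the cell $C_{j,i}$ has size $\alpha2^{-t_j-ip}|\Omega_0|$ and lies in $\Omega_k$ for $k\le t_j+ip$. For larger $k$, the set $C_{j,i}\setminus C_{j,i+1}$ is disjoint from $\Omega_k$.
2. The last cell $C_{j,d+1}$ lies in $\Omega_{t_{j+1}}$. For $k\ge t_{j+1}$, its intersection with $\Omega_k$ has size $\omega2^{-k}|\Omega_0|$.

Call valley $j$ *future* for $k\le t_j$, *active* for $t_j<k<t_{j+1}$, and *finished* for $k\ge t_{j+1}$. At most one valley is active at any level. During its $i$th stage, $t_j+(i-1)p<k\le t_j+ip$, its intersection with $\Omega_k$ is $C_{j,i}$. The weight of this cell doubles at each step and ends at $\alpha$.

Each finished valley has weight $\omega$, and the future valleys together have weight at most $2\alpha q$. All valleys therefore weigh at most $v\omega+2\alpha\le1/2$. The remaining configurations form the *bulk*, which makes up the required size of each $\Omega_k$. This is possible because the bulk weight stays in $[1/2,1]$, so the required number of bulk configurations never increases with $k$.

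The matrix $K_k$ is a heat bath on each of the following blocks and the identity elsewhere:

- the *main block*, consisting of the bulk and all future valleys, intersected with $\Omega_k$;
- each finished valley, intersected with $\Omega_k$;
- the cell $C_{j,i}$, when $k=t_j+ip$ with $1\le i\le d$.

Let $H$ be the part of $\Omega_n$ that lies in valleys. Its limiting weight is $v\omega=\alpha\sqrt v$. Since $q>1/(32R)$, the first inequality of Eq. (13) follows.

### B. Family sizes

Fix $l$ and let $\nu_k=\pi_kh_{k,l}$. Each $K_k$ satisfies detailed balance, so

$$\nu_l=\pi_l,\qquad \nu_{k-1}=\nu_kK_k.$$

Thus $\nu_k$ describes an equilibrium sample at level $l$ that is heated without resampling. In the limit, $\nu_{k-1}$ is supported on $\Omega_k$, where $\pi_{k-1}=\pi_k/2$. Hence

$$\rho_l=1+2\sum_{k=1}^l\sum_{y\in\Omega_k}\frac{\nu_{k-1}(y)^2}{\pi_k(y)}. \tag{14}$$

The distribution $\nu_{k-1}$ is uniform on the main block and on each finished valley, because of the heat baths. It is also uniform on the cell of an active valley. Indeed, it is uniform there at the end of the stage, or at level $l$ if the stage is incomplete, and no moves act on the cell earlier in the stage. A piece with mass $\theta$ under $\nu_{k-1}$ and weight $W$ under $\pi_k$ therefore contributes $\theta^2/W$ to the inner sum.

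No move enters or leaves valley $j$ above level $t_j$. Its mass at those levels thus equals its weight $\theta_j$ under $\pi_l$. This is $\omega$ if the valley is finished at level $l$, and at most $\alpha$ if it is active there.

At each level, the main block contributes at most $2$, and the finished valleys contribute at most $v\omega\le1/2$. One stage of valley $j$ contributes in total at most

$$\frac{\theta_j^2}\alpha(1+2+\dots+2^{p-1})\le\frac{\theta_j^2}{\alpha q}.$$

There are $d$ stages per valley, and $\sum_j\theta_j^2\le v\omega^2+\alpha^2\le2\alpha^2$. Equation (14) becomes

$$\rho_l\le1+5n+\frac{4d\alpha}q<\rho_*.$$

The inequality is strict, so $\rho\le\rho_*$ for large finite $\lambda$.

### C. Probability of reaching the hidden states

Take $\lambda$ large enough that every heat-bath probability is at most twice its limit. Fix $j$. Let $z_i$ be the probability that $C_{j,i}$ is ever visited, for $1\le i\le d$, and put $z_0=1$. There are only two ways to enter this cell from outside.

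The first is by initial sampling or from the main block, at a level $k\le t_j$. One attempt succeeds with probability at most $4\alpha q^i2^{k-t_j}$. Summed over levels and replicas, this gives at most $8\alpha Rq^i\le2Rq^i$.

The second is by the heat bath on $C_{j,i'}$, for some $1\le i'<i$. This requires that $C_{j,i'}$ has already been visited. Given that history, the probability of success is at most $2Rq^{i-i'}$.

Since $q\le1/(16R)$, we have $2Rq^s\le8^{-s}$ for all integers $s\ge1$. Thus

$$z_i\le\sum_{i'=0}^{i-1}z_{i'}\,8^{-(i-i')}.$$

By induction, $z_i\le4^{-i}\sum_{s=1}^i2^{-s}\le4^{-i}$. Because $H\subset\bigcup_jC_{j,d}$, this completes the proof of Eq. (13).

### D. Consequences

Let $L=\lceil\log_2(16N_TR)\rceil$, and suppose that $N_T\ge4L^2$ and $\rho_*\ge10N_T$. Choose $d=2L$ and $v=\lfloor N_T/(4L^2)\rfloor$. Equation (13) shows that $H$ has weight at least

$$\Delta_*=\min\Big\{\frac18,\frac{\sqrt{N_T}\,\rho_*}{1700\,L^2R}\Big\},$$

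but is visited with probability at most $\delta=N_T(16N_TR)^{-4}$.

Consider any estimator that uses an observable only through its values on visited configurations. Suppose its mean square error is at most $1$ for both $A=0$ and $A=1_H$, so that its root mean square is at most $2$ in each case. The two computations coincide unless $H$ is visited. By the Cauchy–Schwarz inequality, their means differ by at most $4\sqrt\delta$.

We have $\Delta_*\ge1/(43R)$ and $N_T\ge64$, so $4\sqrt\delta\le\Delta_*/2$. The exact values differ by at least $\Delta_*$. Therefore, **for every algorithm of width $R$ and every such estimator,** one of the two observables has

$$\boxed{\;|\Delta A|\ge\frac14\min\Big\{\frac18,\frac{\sqrt{N_T}\,\rho_*}{1700\,L^2R}\Big\}.\;} \tag{15}$$

This matches Eq. (10) up to a factor of order $L^2$.

The same landscapes test weighted averaging. With probability at least $1-M\delta$, all $M$ runs miss $H$, and the weighted average of $1_H$ is wrong by at least $\Delta_*$. Suppose that $R\ge N_T\rho_*$ and

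$$\frac{L^4R}{N_T\rho_*}\ll M\le R^4.$$

Then Eq. (12), applied to a single run of size $MR$, gives an error much smaller than $\Delta_*$. The range of $M$ found in Sec. III C is thus optimal up to logarithms.

The failure can be extreme. Take $\rho_*=10N_T$, $R=\lceil N_T^{5/4}\rceil$, $d=\lceil N_T^{1/8}\rceil$, the largest allowed $v$, and $M=2^d$. As $N_T\to\infty$:

- $R/\rho\to\infty$, so each run is far larger than the family size.
- $\pi_n(H)\ge1/8$, because $\sqrt v\,\rho_*/(dR)$ grows as $N_T^{1/16}/\sqrt{\log N_T}$.
- The probability that any of the $M$ runs visits $H$ is at most $v2^{-d}\to0$.
- The error of one run of size $MR$ tends to zero, by Eq. (12).

For multinomial resampling $\rho_f\le\rho$, so the conjecture of Ref. [3] is false for general landscapes.

## V. Population annealing with rare bursts

The obstruction in Sec. IV is that an unusually successful family cannot grow. We now let it grow, and correct the estimator for the remaining bias.

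### A. The algorithm

Use nearest-integer resampling. Choose an integer $m\ge3$ that divides $R$, and split the families into $m$ equal groups. Let $u_k^{(a)}$ be $mu_{k-1}/R$ times the sum of $w_k$ over the replicas of group $a$. Their mean $\bar u_k$ is the usual normalization of Eq. (2). Replace it by

$$u_k=\min\{\bar u_k,\;2\operatorname{median}_au_k^{(a)}\},\qquad \tau_i=\frac{u_{k-1}}{u_k}w_k(y_i). \tag{16}$$

The partition functions again cancel. The step is that of standard PA unless the mean exceeds twice the median. The run is aborted if $u_k=0$ or $\sum_i\tau_i>R_{\max}$, so the algorithm has width $R_{\max}$.

At the final level, let family $i$ have $R\mathfrak n_i$ members, and let $\tilde A_i$ be the mean of $A$ over them. Define

$$\hat A=\sum_i\mathfrak n_i\tilde A_i\int_0^m\prod_{j\ne i}(1-t\,\mathfrak n_j)\,dt. \tag{17}$$

The output is $\hat A$ clipped to $[-\kappa,\kappa]$, where $\kappa=2^{m/3}$. An aborted run outputs $0$.

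The ingredients have precedents. Medians of means are classical [16] and were applied to independent sequential Monte Carlo runs in Ref. [12]. Products of independent estimates are a standard way to estimate a reciprocal [17]. An integral like Eq. (17) describes the permute-and-flip mechanism [18], and distinct families are used for variance estimation in Ref. [19]. What must be shown here is that these devices work within one interacting population, given only $\rho$.

Assume that

$$R\ge192\,m\rho,\qquad \max\{2,\sqrt{N_T}\}\le B\equiv\frac{R_{\max}}R\le2^{m/3}.$$

We prove that the mean population is at most $3R$ at every level, and that the output satisfies

$$\boxed{\;|\Delta A|\le C\Big(\frac{\sqrt{N_T}\,\rho}{R_{\max}}+N_T2^{-m/3}\Big),\qquad \text{mean square error}\le C\Big(\frac\rho R+N_T2^{-m/3}\Big).\;} \tag{18}$$

Here and below, $C$ denotes universal constants. The analysis uses an auxiliary run in which $u_k$ from Eq. (16) is clipped to $[1/4,3]$ and which is never aborted. Expectations in Secs. V B and V C refer to that run.

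### B. Products over families

Families interact through $u_k$, but their products still obey the bounds expected of independent variables. Let $g$ be a complex function with $|g|\le\gamma$. For a set $I$ of families and $k\le l$, put

$$X_k(I)=u_k\sum_{y\in I}(Q_{k,l}g)(y)-|I|\,\pi_l(g),$$

where the sum runs over the level-$k$ members of those families. For disjoint sets $I_a$ and complex constants $c_a$,

$$\mathbb E\prod_a[c_a+X_k(I_a)]=\prod_ac_a,\qquad \mathbb E\prod_a|c_a+X_k(I_a)|^2\le\prod_a\big(|c_a|^2+3\gamma^2\rho|I_a|\big). \tag{19}$$

To prove this, note that $X_k(I)$ is a martingale in $k$, starting from $X_{-1}=0$. The normalization $u_k$ is fixed by the history through level $k-1$. Given that history, different families take step $k$ independently. A product of the martingales is therefore a martingale, which gives the first identity.

Next, $|Q_{k,l}g|\le\gamma h_{k,l}$ and $\operatorname{var}r_i\le\tau_i$. The conditional variance contributed by a parent $y$ in step $k\ge1$ is thus at most

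$$\gamma^2u_k^2\,\tau\,(K_kh_{k,l}^2)(y)\le3\gamma^2u_{k-1}(Q_kh_{k,l}^2)(y),$$

where $\tau$ is its mean number of copies. The initial sampling contributes at most $\gamma^2|I|\pi_0(h_{0,l}^2)$. Define

$$V_k(I)=3\gamma^2u_k\sum_{y\in I}\sum_{j=k+1}^l(Q_{k,j}h_{j,l}^2)(y),\qquad V_{-1}(I)=3\gamma^2\rho_l|I|.$$

The expected decrease of $V_k$ in each step is at least the conditional variance of $X_k$. Hence $|c_a+X_k(I_a)|^2+V_k(I_a)$ is a nonnegative supermartingale. By conditional independence, so is the product over $a$. This proves the second part of Eq. (19).

### C. Errors of the auxiliary run

Let $Y_i(f)$ be $u_n$ times the sum of $f$ over family $i$ at the final level. Write $Y_i=Y_i(1)$ and

$$\Pi(s)=\prod_i(1-sY_i),\qquad D_f(s)=\sum_iY_i(f)\prod_{j\ne i}(1-sY_j).$$

Then $\Pi'=-D_1$. Substitute $t=sRu_n$ in Eq. (17), and take $f=A-\langle A\rangle$. This gives

$$\xi\equiv\hat A-\langle A\rangle=\int_0^TD_f(s)\,ds-\langle A\rangle\,\Pi(T),\qquad T=\frac m{Ru_n}. \tag{20}$$

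The upper limit is random, but it lies between $T_0=m/(3R)$ and $T_1=4m/R\le1/(48\rho)$.

For any $|f|\le1$, the quantity $D_f(s)$ is the coefficient of $z$ in

$$\Phi(z)=\prod_i[1-sY_i+zY_i(f)].$$

Apply Eq. (19) to single families, with $g=-s+zf$ and $c=1-s+z\langle f\rangle$. It gives $\mathbb E\Phi(z)=c^R$ and

$$\mathbb E|\Phi(z)|^2\le\big[|c|^2+6\rho s^2+6\rho|z|^2\big]^R.$$

For $0\le s\le T_1$ we have $(1-s)^2+6\rho s^2\le1-1.8s$. Parseval's identity on the circle $|z|=r$ bounds $r^2|D_f|^2$ by the mean of $|\Phi|^2$ on that circle.

Choose $r=(\rho R)^{-1/2}$ for $f=A-\langle A\rangle$, and $r=1/R$ for $f=1$. Also take $z=0$. With $\|\cdot\|$ denoting the root mean square, we obtain

$$\mathbb ED_f(s)=0,\qquad \|D_f(s)\|\le C\sqrt{\rho R}\,e^{-0.9Rs},$$
$$\|D_1(s)\|\le CR\,e^{-0.9Rs},\qquad \|\Pi(s)\|\le e^{-0.9Rs}.$$

In Eq. (20), the integral over $[0,T_0]$ therefore has mean zero and norm at most $C\sqrt{\rho/R}$. The rest of $\xi$ is bounded in absolute value by

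$$|\Pi(T_0)|+\int_{T_0}^{T_1}\big(|D_f|+|D_1|\big)\,ds,$$

whose norm is at most $Ce^{-0.3m}\le C2^{-m/3}$. Thus

$$|\mathbb E\xi|\le C2^{-m/3},\qquad \|\xi\|\le C\big(\sqrt{\rho/R}+2^{-m/3}\big). \tag{21}$$

### D. Errors of the actual run

Drive the actual and auxiliary runs with the same random numbers. Let $\mathcal B$ be the event that, at some level of the auxiliary run, at least half of the $u_l^{(a)}$ lie outside $[1/2,3/2]$.

With $g=1$ and $I_a$ the $a$th group, $u_l^{(a)}-1=(m/R)X_{l-1}(I_a)$. By Eq. (19) and Markov's inequality, any given $\lceil m/2\rceil$ groups all lie outside the interval with probability at most $(12\rho m/R)^{m/2}\le4^{-m}$. A union bound over sets of groups and over levels gives

$$\Pr(\mathcal B)\le N_T2^{-m}.$$

Outside $\mathcal B$, the median lies in $[1/2,3/2]$ and $\bar u_k\ge1/4$. The clipping of $u_k$ is then inactive, so the two runs agree until an abort. Moreover,

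$$\sum_i\tau_i=\frac{R\bar u_k}{u_k}\le R\max\{1,\bar u_k\}.$$

Equation (19) gives $\mathbb E(\bar u_k-1)^2\le3\rho/R$. The mean population is therefore at most

$$R\big(1+\sqrt{3\rho/R}\big)+R_{\max}\Pr(\mathcal B)\le3R.$$

Let $\mathcal O$ be the event that $\mathcal B$ does not occur but the actual run aborts. This requires $\bar u_k>B$ at some level. By Chebyshev's inequality and $B\ge\max\{2,\sqrt{N_T}\}$,

$$\Pr(\mathcal O)\le\frac{12N_T\rho}{RB^2}\le\frac{12\sqrt{N_T}\,\rho}{R_{\max}}\le\frac{12\rho}R.$$

The actual output differs from the auxiliary $\hat A$ by at most $\kappa+1+|\xi|$ on $\mathcal B$, and by at most $1+|\xi|$ on $\mathcal O$. Elsewhere the difference is due only to clipping and is at most $(|\xi|-\kappa+1)_+\le\xi^2/(2\kappa)$. Hence

$$|\Delta A|\le|\mathbb E\xi|+\frac{\|\xi\|^2}{2\kappa}+\Pr(\mathcal O)+(\kappa+1)\Pr(\mathcal B)+\|\xi\|\Big(\sqrt{\Pr(\mathcal O)}+\sqrt{\Pr(\mathcal B)}\Big).$$

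Insert Eq. (21), and note that $\sqrt{\rho/R}\,\sqrt{\Pr(\mathcal O)}\le\sqrt{12N_T}\,\rho/R_{\max}$. This gives the first bound in Eq. (18).

Clipping never moves the output away from $\langle A\rangle$. The mean square error is therefore at most $\|\xi\|^2+\Pr(\mathcal O)+(\kappa+1)^2\Pr(\mathcal B)$, which gives the second bound.

With $m$ proportional to $R/\rho$, the term $N_T2^{-m/3}$ is exponentially small in the mean population. By Eq. (15) with width $R_{\max}$, the other term is optimal up to logarithms. If $R_{\max}=2^{m/3}R$ is allowed, the whole systematic error is at most $CN_Te^{-cR/\rho}$.

## VI. Discussion

At finite population size, the systematic error of PA is at most $\sqrt{N_T}\rho/R$. In the worst case, the factor $\sqrt{N_T}$ cannot be removed by better resampling, by a better estimator, or by weighted averaging of polynomially many runs. The condition $R\gg\sqrt{N_T}\rho$ always suffices for equilibration, whereas $R\gg\rho$ does not.

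The factor arises when many different valleys are each briefly important at different temperatures, a situation that resembles temperature chaos. Our examples are constructed for this purpose, and we do not claim that spin glasses saturate the bound. Whenever $\Lambda$ is comparable to $\rho_n$, Eq. (10) reduces to a finite-$R$ form of the law of Ref. [3].

Reference [3] pointed out that $1/R$ convergence puts PA at a disadvantage against parallel tempering in precise disorder averages. Section V shows that this limit is set by the peak population and not by the mean work. Given a common bound $\rho$ over disorder realizations, a systematic error $\epsilon$ needs a mean population of only $O(\rho\ln(N_T/\epsilon))$, provided that rare bursts are permitted.

Several limitations remain. The schedule is fixed in advance. For nearest-integer resampling, $\rho$ may exceed the measured $\rho_t$, especially when temperature steps are small. The algorithm of Sec. V needs an upper estimate of $\rho$, its constants are not optimized, and it has not been tested numerically. Closing the logarithmic gap between Eqs. (10) and (15), and determining $\Lambda/\rho$ for the Edwards–Anderson model, are open problems.
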